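\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sspan}{\mathrm{span}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On midpoints of extreme points in polyhedral Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable infinite dimensional Banach space isomorphic to a polyhedral space, for instance $c_0$ or a Schreier space $X_{\mathcal{S}_\alpha}$. We prove the following.
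\begin{enumerate}
\item Every equivalent norm on $X$ can be approximated by polyhedral norms for which each point of the unit ball is the midpoint of two extreme points.
\item For these norms the set of extreme points contains a bi-Lipschitz copy of every bounded separable metric space.
\item $X$ has an equivalent $(V)$-polyhedral norm with the uniform $\lambda$-property and with the best possible constant $1/2$.
\end{enumerate}
In 1966 J. Lindenstrauss asked whether the ball of an infinite dimensional polyhedral Banach space can be the closed convex hull of its extreme points, and C. De Bernardi gave the first example in 2017. By (1), the closure can be dropped and two extreme points suffice. No $(V)$-polyhedral norm on $X$ can have the property in (1).
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how efficiently the unit ball of a polyhedral Banach space can be recovered from its extreme points. All spaces are real. We write $Ba(X)$ for the closed unit ball of $X$, $S(X)$ for the unit sphere and $E(X)$ for the set of extreme points of $Ba(X)$.

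\subsection{Polyhedrality}
Following V. Klee \cite{Klee}, we call a norm polyhedral if its unit ball meets each finite dimensional subspace in a polytope. A space with an equivalent polyhedral norm is isomorphically polyhedral. This class contains $c_0$, the spaces $C(K)$ with $K$ countable and compact, and the Schreier spaces $X_{\mathcal{S}_\alpha}$ for $\alpha<\omega_1$.

Two stronger notions from the list of V. Fonf and L. Vesel\'y \cite{FV} are relevant here. The space $X$ is $(IV)$-polyhedral if no weak$^*$ cluster point of $E(X^*)$ takes the value $1$ on $S(X)$. It is $(V)$-polyhedral if
$$\sup\{f(x): f\in E(X^*),\ f(x)<1\}<1 \quad\text{for every } x\in S(X).$$
Condition $(IV)$ implies $(V)$, and $(V)$ implies polyhedrality \cite{DP,FV}.

\subsection{Extreme points}
The ball of an infinite dimensional $(IV)$-polyhedral space has no extreme points \cite[Theorem 3.6]{FV}. The Krein--Milman theorem cannot supply them in other polyhedral spaces, since J. Lindenstrauss \cite{Lin} proved that no infinite dimensional dual space is polyhedral. In the same paper he asked whether the ball of an infinite dimensional polyhedral Banach space can nevertheless be the closed convex hull of its extreme points.

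C. De Bernardi \cite{DeB1} found such a norm on $c_0$. Then L. Antunes, K. Beanland and H.V. Chu \cite{ABC} showed that the spaces $X_{\mathcal{S}_\alpha}$, $\alpha\ge1$, are examples as well, and that every point of their balls is an infinite convex combination of extreme points. Later De Bernardi \cite{DeB2} extended his result to renormings of all $(IV)$-polyhedral spaces, and hence of all separable isomorphically polyhedral spaces.

All of these norms are $(V)$-polyhedral. In a separable infinite dimensional Banach space this forces the set of extreme points to be countable, so that its convex hull is not the whole ball (Remark \ref{isolated}). De Bernardi, H. del R\'{\i}o, T. Russo and J. Somaglia \cite{DDRS} recently obtained polyhedral balls that are the convex hull of their extreme points, but in incomplete normed spaces of countable algebraic dimension. Our main result does this in Banach spaces, using only two extreme points at a time.

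\begin{theoremA}
Let $(X,\|\cdot\|)$ be a separable, infinite dimensional, isomorphically polyhedral Banach space and let $\varepsilon>0$. There is an equivalent polyhedral norm $\tn{\cdot}$ with $(1-\varepsilon)\|\cdot\|\le\tn{\cdot}\le(1+\varepsilon)\|\cdot\|$ for which the following hold.
\begin{enumerate}
\item Every $x\in Ba(X)$ can be written as $x=\frac12(y+z)$ with $y,z\in E(X)$.
\item Every extreme point of $Ba(X)$ is exposed, and $E(X)$ contains a bi-Lipschitz copy of every bounded separable metric space.
\end{enumerate}
\end{theoremA}

Item (1) is a familiar property of strictly convex spaces, and it fails for every finite dimensional polytope with more than one point. In item (2), note that $E(X)$ still meets each finite dimensional subspace in a finite set. We know of no earlier separable polyhedral Banach space with uncountably many extreme points. We also show that every separable polyhedral space is isometric to a $1$-complemented subspace of a polyhedral space satisfying (1) and (2) (Corollary \ref{embed}).

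\subsection{$\lambda$-property}
For $x\in Ba(X)$, R. Aron and R. Lohman \cite{AL} define $\lambda(x)$ to be the supremum of those $\lambda\in[0,1]$ for which $x\in\lambda E(X)+(1-\lambda)Ba(X)$. The space has the $\lambda$-property if this function is everywhere positive, and the uniform $\lambda$-property if its infimum is positive. The infimum is at most $1/2$, because $\lambda(0)\le1/2$. The $\lambda$-property holds exactly when each point of the ball is an infinite convex combination of extreme points \cite{ALS}.

Th. Shura and D. Trautman \cite{ST} established the $\lambda$-property for $X_{\mathcal{S}_1}$ and asked whether it is uniform. The question is repeated in \cite{ABC}. Beanland and Chu \cite{BC} answered it negatively, and asked whether $X_{\mathcal{S}_1}$ can be renormed to have the uniform $\lambda$-property. Any strictly convex renorming does this, but destroys polyhedrality. Theorem A gives polyhedral renormings, arbitrarily close to the usual norm, with $\lambda(x)\ge1/2$ throughout the ball. Our second result reaches the same constant within the class of $(V)$-polyhedral spaces.

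\begin{theoremB}
Every separable, infinite dimensional, isomorphically polyhedral Banach space has an equivalent $(V)$-polyhedral norm such that $\lambda(x)\ge 1/2$ for all $x\in Ba(X)$.
\end{theoremB}

\subsection{Folding}
The extreme points in Theorem A come from the following curve. For $t\in[-1,1]$ put $u_0=t$ and $u_r=|u_{r-1}|-2^{-r}$. Then $t\mapsto(u_r)_r$ is a Lipschitz curve in $c_0$. It has no tangent direction anywhere, because all coordinates of a tangent vector would have the same modulus. This is a version of the standard example showing that Lipschitz maps into $c_0$ need not be differentiable. Iterated reflections of this kind also appear in finite dimensional optimization, in work of A. Ben-Tal and A. Nemirovski \cite{BTN} and of V. Kaibel and K. Pashkovich \cite{KP}.

In Section \ref{section-flat} we approximate the given norm by one that ignores small changes in the far coordinates of a copy of $c_0$. In Section \ref{section-fold} we construct polyhedral convex functions with a vertex at each point of a folded graph. In Section \ref{section-extreme} we cut the ball with a sequence of these functions, and use the far coordinates to move the two ends of a chord onto two different graphs while its midpoint stays fixed. Theorem B is proved in Section \ref{section-lambda}.

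\section{Flat polyhedral norms}
\label{section-flat}

From now on $X$ is a separable, infinite dimensional, isomorphically polyhedral Banach space. We use the following known results.

\begin{theorem}\label{known}
The following hold:
\begin{enumerate}
\item \emph{(Fonf \cite{Fonf1,Fonf2})} $X$ contains an isomorphic copy of $c_0$. For each equivalent polyhedral norm $\nu$ on $X$ there is a sequence $(f_n)$ in $X^*$ with $\nu(x)=\max_n|f_n(x)|$ for all $x$.
\item \emph{(Sobczyk \cite{Sob})} Every isomorphic copy of $c_0$ in a separable Banach space is complemented.
\item \emph{(Deville, Fonf and H\'ajek \cite{DFH})} Every equivalent norm on $X$ can be approximated, uniformly on bounded sets, by equivalent polyhedral norms.
\end{enumerate}
\end{theorem}

By (1) and (2) we can fix a biorthogonal system $(e_k,e_k^*)_{k\ge1}$ such that $(e_k)$ is equivalent to the unit vector basis of $c_0$ and $(e_k^*)$ is weak$^*$ null. For $x\in X$ and $n\ge0$ put
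$$x(k)=e_k^*(x),\qquad |x|_\infty=\max_k|x(k)|,\qquad Q_nx=\sum_{k>n}x(k)e_k,\qquad P_nx=x-Q_nx,$$
and let $Z_n=\overline{\sspan}\{e_k:k>n\}$. The projections $P_n$ are uniformly bounded and $P_nx\to x$.

We also fix a sequence $(\psi_m)_{m\ge1}$ in $X^*$ that separates points and such that each $\psi_m$ vanishes on some $Z_n$. For example, enumerate the functionals $f\circ P_n$, where $f$ runs through a countable separating set. Whenever an equivalent norm $\|\cdot\|$ is given, we rescale the system and the functionals so that
\begin{equation}\label{normalize}
|x|_\infty\le\|x\| \quad\text{and}\quad |\psi_m(x)|\le\|x\| \qquad (x\in X,\ m\ge1).
\end{equation}

We call an equivalent norm \emph{flat} if there is an $\eta\in(0,1]$ with the following property: for each $x\ne0$ there is an $n$ such that
$$\|x+h\|=\|x\|\quad\text{whenever } h\in Z_n \text{ and } |h|_\infty\le\eta\|x\|.$$
Rescaling the system affects only the value of $\eta$. It is important that $\eta$ does not depend on $x$.

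\begin{proposition}\label{flat}
Every equivalent norm $\|\cdot\|$ on $X$ can be approximated, uniformly on bounded sets, by flat polyhedral norms.
\end{proposition}

\begin{proof}
For $f\in X^*$ and $n\ge 0$ let $\mu_n(f)=\sum_{k>n}|f(e_k)|$. There is a constant $C$ with $\mu_0(f)\le C\|f\|$ for all $f$. Fix $\delta\in(0,1)$ and put
$$D=\{f\in X^*:\|f\|+\delta\mu_0(f)\le1\},\qquad \|x\|_D=\sup_{f\in D}|f(x)|.$$
Then $(1+C\delta)^{-1}\|x\|\le\|x\|_D\le\|x\|$. Let $D_n$ be the set of $f\in D$ for which $n$ is the least non-negative integer with $\mu_n(f)\le\delta$. These sets partition $D$. Define
$$p_n(x)=\sup_{f\in D_n}|f(P_nx)|,\qquad s(x)=\sup_{n\ge0}\big(p_n(x)+\delta|Q_nx|_\infty\big),$$
where $p_n=0$ if $D_n$ is empty. Since $|f(Q_nx)|\le\delta|Q_nx|_\infty$ for $f\in D_n$, we have
\begin{equation}\label{s bounds}
(1+C\delta)^{-1}\|x\|\le\|x\|_D\le s(x)\le(1+2\delta)\|x\|.
\end{equation}

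We claim that
\begin{equation}\label{p gap}
\limsup_n p_n(x)\le(1-\delta^2)\|x\|_D .
\end{equation}
Let $f_i\in D_{n_i}$ with $n_i\to\infty$. After passing to a subsequence, $(f_i)$ has a weak$^*$ limit $f$, and then $f_i(P_{n_i}x)\to f(x)$. If $n_i>k$ then $\mu_k(f_i)>\delta$, and so
$$\|f_i\|+\delta\sum_{l\le k}|f_i(e_l)|\le1-\delta^2.$$
Letting $i\to\infty$ and then $k\to\infty$ gives $f\in(1-\delta^2)D$. This proves \eqref{p gap}.

Put $\theta=\delta^2/2$ and define seminorms $q_0=p_0$ and
$$q_k(x)=\max\Big\{p_k(x),\ (1-\theta)\max_{n<k}\big(p_n(x)+\delta|x(k)|\big)\Big\}\qquad(k\ge1).$$
Then $q_k=q_k\circ P_k$. The function $q=\sup_kq_k$ equals $\max\{\sup_np_n,(1-\theta)s\}$, so it is a norm with $(1-\theta)s\le q\le s$. Using \eqref{p gap}, $x(k)\to0$ and $1-2\theta\le(1-\theta)^2$, we obtain
$$\limsup_kq_k(x)\le\max\Big\{(1-2\theta)s(x),\ (1-\theta)\sup_np_n(x)\Big\}\le(1-\theta)q(x).$$

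Choose $\sigma>0$ with $2\sigma\|P_kx\|\le\frac\theta2q(x)$ for all $k$ and $x$. Theorem \ref{known}(3), applied to the norm $q_k+\sigma\|\cdot\|$, gives a polyhedral norm $\nu_k$ with $q_k\le\nu_k\le q_k+2\sigma\|\cdot\|$. Let $\tilde q_k=\nu_k\circ P_k$ and $\|x\|_0=\sup_k\tilde q_k(x)$. Then $q_k\le\tilde q_k\le q_k+\frac\theta2q$. Hence $q\le\|\cdot\|_0\le(1+\frac\theta2)q$, and by \eqref{s bounds} the norm $\|\cdot\|_0$ is as close to $\|\cdot\|$ as we wish when $\delta$ is small. Moreover
$$\limsup_k\tilde q_k(x)\le(1-\theta/2)\|x\|_0.$$

Given $x\neq0$, choose $n$ so that $\tilde q_k(x)\le(1-\theta/3)\|x\|_0$ for $k>n$. If $\|h\|_0\le\frac\theta7\|x\|_0$, then
$$\sup_{k>n}\tilde q_k(x+h)\le\Big(1-\frac\theta3+\frac\theta7\Big)\|x\|_0<\Big(1-\frac\theta7\Big)\|x\|_0\le\|x+h\|_0,$$
and therefore
\begin{equation}\label{local max}
\|x+h\|_0=\max_{k\le n}\tilde q_k(x+h).
\end{equation}
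The sphere of a finite dimensional subspace is compact, so on such a subspace $\|\cdot\|_0$ is the maximum of finitely many of the $\tilde q_k$. Thus $\|\cdot\|_0$ is polyhedral. If in addition $h\in Z_n$, then the right side of \eqref{local max} equals $\|x\|_0$. Since $\|\cdot\|_0$ and $|\cdot|_\infty$ are equivalent on $Z_0$, the norm $\|\cdot\|_0$ is flat.
\end{proof}

\section{Folded graphs}
\label{section-fold}

We say that a convex function $\varphi:X\to\rr$ is \emph{polyhedral at} $x$ if, for each finite dimensional subspace $F$ containing $x$, there are finitely many affine minorants of $\varphi|_F$ whose maximum equals $\varphi$ on a neighborhood of $x$ in $F$. It is \emph{polyhedral} if this holds at every point. Affine functions and polyhedral norms are polyhedral, and the property is preserved by positive multiples, finite sums and finite maxima.

In this section we fix an equivalent norm satisfying \eqref{normalize} and a number $\rho\in(0,1]$. An \emph{array} is a family $b=(b(m,r))_{m\ge1,\,r\ge0}$ of distinct positive integers such that, for each $m$,
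\begin{equation}\label{array}
b(m,0)<b(m,1)<\cdots\qquad\text{and}\qquad\psi_m(e_k)=0\ \text{ for all }k\ge b(m,0).
\end{equation}
Every infinite subset of $\nn$ contains an array. Given an array $b$, define
\begin{align*}
\alpha_{m,0}(x)&=\rho2^{-m}\psi_m(x)-x(b(m,0)),\\
\alpha_{m,r}(x)&=|x(b(m,r-1))|-\rho2^{-m-r}-x(b(m,r))\qquad(r\ge1).
\end{align*}
We list these functions in a single sequence $(\alpha_i)_{i\ge1}$. Each $\alpha_i$ is convex, polyhedral and $2$-Lipschitz, satisfies $|\alpha_i(x)|\le1+2\|x\|$, and is invariant under translation by some $Z_n$. The \emph{folded graph} of $b$ is the set
$$K=\{x\in X:\alpha_i(x)=0\text{ for all }i\}.$$
The first lemma expresses that $K$ has no tangent directions.

\begin{lemma}\label{no tangent}
Let $x\in K$ and let $F$ be a finite dimensional subspace of $X$. There are $l_0\in\nn$ and $c>0$ such that
$$\max_{i\le l_0}|\alpha_i(x+v)|\ge c\|v\|\quad\text{for all sufficiently small }v\in F.$$
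\end{lemma}

\begin{proof}
Define continuous, positively homogeneous functions
\begin{align*}
\alpha'_{m,0}(v)&=\rho2^{-m}\psi_m(v)-v(b(m,0)),\\
\alpha'_{m,r}(v)&=\sigma_{m,r}\big(v(b(m,r-1))\big)-v(b(m,r))\qquad(r\ge1),
\end{align*}
where $\sigma_{m,r}(t)$ is $t$, $-t$ or $|t|$ according as $x(b(m,r-1))$ is positive, negative or zero. For each $i$ we have $\alpha_i(x+v)=\alpha_i'(v)$ for all $v$ in some neighborhood of $0$.

Suppose that $\alpha'_i(v)=0$ for all $i$. Then $|v(b(m,r))|=\rho2^{-m}|\psi_m(v)|$ for all $m$ and $r$. The left side tends to $0$ as $r\to\infty$, so $\psi_m(v)=0$ for all $m$, and $v=0$. By compactness of $S(F)$ there are now $l_0$ and $c>0$ with $\max_{i\le l_0}|\alpha_i'(v)|\ge c\|v\|$ on $F$. The lemma follows.
\end{proof}

The functions $|\alpha_i|$ are not all convex, so they cannot be used directly to cut a ball. The next proposition, the main result of this section, gets around this.

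\begin{proposition}\label{Phi}
There is a continuous, convex, polyhedral function $\Phi:X\to\rr$ with the following properties.
\begin{enumerate}
\item $\Phi=0$ on $K$, and $|\Phi(x)|\le\frac13(1+2\|x\|)$ for all $x$.
\item If $x\in K$ and $v\ne0$, then $\Phi(x+v)+\Phi(x-v)>0$.
\item Let $\omega_n(x)=\sup\{|\Phi(x+h)-\Phi(x)|:h\in Z_n,\ \|h\|\le2\}$. Then $\omega_n(x)\to0$ for every $x$. If $x\notin K$, then $\omega_n(x)=0$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta_i=2^{-i}\alpha_i$ and define
$$M=\max_i|\beta_i|,\qquad L=\sum_{i=1}^\infty4^{-i}\beta_i,\qquad\Phi_k=\sum_{i\le k}4^{-i}\beta_i+4^{-k}|\beta_k|,\qquad\Phi=\sup_k\Phi_k.$$
The function $L$ is convex. Each $\Phi_k$ is convex and polyhedral, because $\beta_k+|\beta_k|=2\max\{\beta_k,0\}$. Hence $\Phi$ is convex. Item (1) follows from $|\Phi|\le2\sum_i8^{-i}|\alpha_i|$. We also have
$$|\Phi(x)-\Phi(y)|\le2\sum_i8^{-i}|\alpha_i(x)-\alpha_i(y)|,$$
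which gives the continuity of $\Phi$ and the first assertion of (3).

Suppose that $M(y)=|\beta_l(y)|$. Since $\sum_{i>k}4^{-i}|\beta_i|\le\frac134^{-k}M$ for every $k$, we get
$$\Phi_l(y)-L(y)\ge\tfrac23\,4^{-l}M(y),\qquad\Phi_k(y)-L(y)\le\tfrac43\,4^{-k}M(y)\le\tfrac13\,4^{-l}M(y)\quad(k>l).$$
This has two consequences:
\begin{gather}
\Phi\ge L,\text{ with equality exactly on }K;\label{above L}\\
\text{if }M(y)=\max_{i\le l}|\beta_i(y)|,\text{ then }\Phi(y)=\max_{k\le l}\Phi_k(y).\label{finite}
\end{gather}

We next prove that $\Phi$ is polyhedral at each point $x$. First let $x\notin K$, and fix $i_0$ with $d=|\beta_{i_0}(x)|>0$. Choose $l\ge i_0$ such that $2^{-l}(2\|x\|+5)<d/2$. By \eqref{finite},
$$\Phi(y)=\max_{k\le l}\Phi_k(y)\quad\text{whenever }\|y-x\|\le2\text{ and }|\beta_{i_0}(y)|\ge d/2.$$
This applies to all $y$ near $x$, so $\Phi$ is polyhedral at $x$. It also applies to $y=x+h$ with $h\in Z_n$ and $\|h\|\le2$, once $n$ is so large that $\alpha_1,\dots,\alpha_l$ are invariant under $Z_n$. For such $h$ it gives $\Phi(x+h)=\Phi(x)$, which completes the proof of (3).

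Now let $x\in K$ and let $F$ be a finite dimensional subspace containing $x$. Take $l_0$ and $c$ from Lemma \ref{no tangent}, and choose $l\ge l_0$ with $2^{1-l}\le2^{-l_0}c$. For small $v\in F$ and all $i>l$,
$$|\beta_i(x+v)|\le2^{1-i}\|v\|\le2^{-l_0}c\|v\|\le\max_{k\le l_0}|\beta_k(x+v)|.$$
By \eqref{finite}, $\Phi=\max_{k\le l}\Phi_k$ near $x$ in $F$. Thus $\Phi$ is polyhedral.

Finally we prove (2). Suppose that $x\in K$ and $\Phi(x+v)+\Phi(x-v)\le0$. Both $\Phi$ and $L$ are convex and vanish at $x$, so for $0<t\le1$,
$$\Phi(x+tv)+\Phi(x-tv)\le0\le L(x+tv)+L(x-tv).$$
By \eqref{above L}, $x+tv\in K$ for all these $t$. Lemma \ref{no tangent} now gives $v=0$.
\end{proof}

\section{Extreme points of the new norm}
\label{section-extreme}

We state the main result of this section. Together with Proposition \ref{flat} it proves Theorem A.

\begin{theorem}\label{main}
Let $\|\cdot\|$ be a flat polyhedral norm on $X$ and let $0<\varepsilon\le1/4$. There is a polyhedral norm $\tn{\cdot}$ with $(1-2\varepsilon)\tn{\cdot}\le\|\cdot\|\le\tn{\cdot}$ which agrees with $\|\cdot\|$ on $P_0X$ and satisfies items $(1)$ and $(2)$ of Theorem A.
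\end{theorem}

We fix notation for the rest of the section. Assume \eqref{normalize}, let $\eta$ be a flatness constant and put $\rho=\eta/8$. Choose pairwise disjoint infinite sets $I_0,I_1,\ldots\subset\nn$ with $\min I_j>j$, such that for $j\ge1$ the set $I_j$ consists of an array $b_j$ and one further integer $a_j$. Let $K_j$ be the folded graph of $b_j$, and let $\Phi^j$ be the corresponding function from Proposition \ref{Phi}. Let $(g_j)_{j\ge1}$ list the functionals $\pm\psi_m$, each of them infinitely often. Define
$$\ell_j=e_{a_j}^*+\rho g_j,\qquad\kappa_j=2^{-j}\rho,\qquad H_j=\ell_j-2\rho+\kappa_j\Phi^j,\qquad G_j=\max\{H_j,0\}.$$
If $\|w\|\le1$, then $|\Phi^j(w)|\le1$. It follows that $G_j(w)\le1$ for such $w$, and that
\begin{equation}\label{off}
G_j(w)=0\quad\text{whenever }\|w\|\le1\text{ and }\ell_j(w)\le2\rho-\kappa_j.
\end{equation}
The new ball is
$$B=\{x:\Psi(x)\le1\},\qquad\text{where}\quad\Psi(x)=\|x\|+\varepsilon\sum_{j=1}^\infty2^{-j}\big(G_j(x)+G_j(-x)\big).$$
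The series converges uniformly on bounded sets, so $\Psi$ is continuous, convex and even. Also $\Psi(0)=0$, so the boundary of $B$ is $\partial B=\{\Psi=1\}$. Finally, let
$$V_j=\{x\in K_j:\ell_j(x)\ge2\rho\},\qquad V=\partial B\cap\bigcup_{j\ge1}(V_j\cup-V_j).$$
We will see that $V$ is the set of extreme points of $B$.

\begin{lemma}\label{ball}
The following hold:
\begin{enumerate}
\item $B$ is the unit ball of a polyhedral norm $\tn{\cdot}$ with $(1-2\varepsilon)\tn{\cdot}\le\|\cdot\|\le\tn{\cdot}$, and the two norms agree on $P_0X$.
\item Every point of $V$ is an extreme point of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|x\|\le\Psi(x)$ everywhere and $\Psi(x)\le\|x\|+2\varepsilon$ when $\|x\|\le1$. This gives the inequalities in (1). If $x\in P_0X$ and $\|x\|\le1$, then $|\ell_j(x)|\le\rho$ for all $j$, and so $\Psi(x)=\|x\|$ by \eqref{off}. Hence the norms agree on $P_0X$.

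Let $\|x\|<2$ and choose $t>0$ with $t+\rho(\|x\|+t)<2\rho$. For $\|w-x\|\le t$ we have
$$|\ell_j(w)|\le|x(a_j)|+t+\rho(\|x\|+t).$$
Here $x(a_j)\to0$, and $\kappa_j\Phi^j(\pm w)\to0$ uniformly in $w$. So all but finitely many terms of the series vanish on a common neighborhood of $x$, and $\Psi$ is polyhedral at $x$. Given a finite dimensional subspace $F$, choose a polytope $P\subset F$ that contains $B\cap F$ and lies in $\{\|x\|<2\}$. By compactness, $\Psi$ coincides on $P$ with a maximum of finitely many affine functions. Therefore $B\cap F=\{x\in P:\Psi(x)\le1\}$ is a polytope. This proves (1).

For (2), by symmetry we may take $x\in\partial B\cap V_j$. Then $H_j(x)\ge0$, and for $v\ne0$ Proposition \ref{Phi}(2) gives
$$G_j(x+v)+G_j(x-v)\ge H_j(x+v)+H_j(x-v)>2H_j(x)=2G_j(x).$$
The other summands of $\Psi$ are convex, so $\Psi(x+v)+\Psi(x-v)>2$. Thus $x+v$ and $x-v$ are not both in $B$.
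\end{proof}

The next lemma says that a boundary point outside $V$ can be moved a fixed distance in the far coordinates, however close to $V$ it is.

\begin{lemma}\label{move}
Let $y\in\partial B\setminus V$. For all sufficiently large $n$, every $h\in Z_n$ with $|h|_\infty\le4\rho$ satisfies $\|y+h\|=\|y\|\le1$ and
$$\Psi(y+h)=1+\varepsilon\sum_{j:\,h(a_j)\ne0}2^{-j}\big(G_j(y+h)+G_j(-y-h)\big).$$
\end{lemma}

\begin{proof}
Since $\|y\|\ge1-2\varepsilon\ge1/2$, we have $4\rho\le\eta\|y\|$. So for large $n$ flatness gives $\|y+h\|=\|y\|$, and in particular $\|h\|\le2$.

Choose $j_0$ with $|y(a_j)|\le\rho/2$ for $j>j_0$. If $j>j_0$ and $h(a_j)=0$, then $|\ell_j(y+h)|\le3\rho/2$, and $G_j(\pm(y+h))=0$ by \eqref{off}. In particular $G_j(\pm y)=0$ for all $j>j_0$.

It remains to show that, for large $n$ and each $j\le j_0$, we have $h(a_j)=0$ and $G_j(\pm(y+h))=G_j(\pm y)$. For large $n$ both $e^*_{a_j}$ and $\ell_j$ vanish on $Z_n$. If $y\notin K_j$, then $H_j(y+h)=H_j(y)$ for large $n$, by Proposition \ref{Phi}(3). If $y\in K_j$, then $H_j(y)<0$ because $y\notin V_j$, and Proposition \ref{Phi}(3) gives $H_j(y+h)<0$ for large $n$. In both cases $G_j(y+h)=G_j(y)$, and the required size of $n$ does not depend on $h$. The same argument applies to $-y$.
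\end{proof}

\begin{lemma}\label{chord}
Every $x\in B\setminus V$ is the midpoint of two points $y,z\in\partial B\setminus V$.
\end{lemma}

\begin{proof}
If $x\in\partial B$, take $y=z=x$. Otherwise, let $F$ be a three dimensional subspace containing $x$. By Lemma \ref{ball}, the points of $V\cap F$ are vertices of the polytope $B\cap F$, so there are finitely many of them. We can therefore choose a two dimensional subspace $F_0\subset F$ such that $x+F_0$ misses $V$. For $u\in S(F_0)$ let $t(u)>0$ be the number with $x+t(u)u\in\partial B$. The function $t(u)-t(-u)$ is continuous and odd, so it vanishes at some $u$. Take $y=x+t(u)u$ and $z=x-t(u)u$.
\end{proof}

\begin{proposition}\label{midpoint}
Let $x\in B\setminus V$ with $x\ne0$. Then the set $\{w\in V:2x-w\in V\}$ contains a bi-Lipschitz copy of $Ba(c_0)$.
\end{proposition}

\begin{proof}
Take $y$ and $z$ from Lemma \ref{chord}, and choose $g\in\{\pm\psi_m:m\ge1\}$ with $g(x)>0$. Fix $n$ so large that Lemma \ref{move} applies to both $y$ and $z$, that $g$ vanishes on $Z_n$, and that $|y(s)|,|z(s)|\le\rho$ for $s>n$. Along the indices $i$ with $g_i=g$ we have $\ell_i(x)\to\rho g(x)\in(0,\rho]$. Hence there are distinct $j,k>n$ with $g_j=g_k=g$ and
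\begin{equation}\label{tilt}
\kappa_i\le2\ell_i(x)\le3\rho\qquad(i=j,k).
\end{equation}
Let $U$ be the set of $u\in\overline{\sspan}\{e_s:s\in I_0,\ s>n\}$ with $|u|_\infty\le\rho$. It is bi-Lipschitz equivalent to $Ba(c_0)$.

Given $u\in U$, we first construct $h=h_u\in Z_n$ with $|h|_\infty\le4\rho$, whose coordinates outside $I_j\cup I_k$ are those of $u$, and such that
\begin{equation}\label{target}
y+h\in K_j,\qquad\ell_j(y+h)=2\rho,\qquad z-h\in K_k,\qquad\ell_k(z-h)=2\rho.
\end{equation}
We define the coordinates $h(s)$, $s>n$, in increasing order. Suppose that $h^{<s}=\sum_{n<t<s}h(t)e_t$ is known and $|h^{<s}|_\infty\le4\rho$. If $s\notin I_j\cup I_k$, let $h(s)=u(s)$. If $s\in I_j$, put $w=y+h^{<s}$ and $h(s)=\tau_s-y(s)$, where
$$\tau_s=\begin{cases}2\rho-\rho g(w)&\text{if }s=a_j,\\ \rho2^{-m}\psi_m(w)&\text{if }s=b_j(m,0),\\ |w(b_j(m,r-1))|-\rho2^{-m-r}&\text{if }s=b_j(m,r),\ r\ge1.\end{cases}$$
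If $s\in I_k$, put $w=z-h^{<s}$ and $h(s)=z(s)-\tau_s$, where $\tau_s$ is given by the same formulas with $k$ in place of $j$.

In both cases $\|w\|\le1$ by Lemma \ref{move}. So for $i\in\{j,k\}$ we have $|\tau_{a_i}|\le3\rho$ and $|\tau_{b_i(m,0)}|\le\rho2^{-m}$. The third formula reads $\tau_{b_i(m,r)}=|\tau_{b_i(m,r-1)}|-\rho2^{-m-r}$, and by induction it gives
$$|\tau_{b_i(m,r)}|\le\rho2^{-m-r}.$$
Thus $|h(s)|\le4\rho$ and the recursion continues. The same bounds show that $h(s)\to0$, so $h=\sum_{s>n}h(s)e_s$ belongs to $Z_n$. By \eqref{array}, and since $g$ vanishes on $Z_n$, the value of $\tau_s$ is unchanged when $h^{<s}$ is replaced by $h$. This is exactly \eqref{target}.

Next we check that $y'=y+h$ and $z'=z-h$ belong to $V$. By \eqref{target} we have $y'\in V_j$, so we need to see that $\Psi(y')=1$. Since $h(a_i)=0$ for $i\notin\{j,k\}$, Lemma \ref{move} reduces this to
$$G_j(y')=G_j(-y')=G_k(y')=G_k(-y')=0.$$
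The first term vanishes because $H_j(y')=0$, and the second by \eqref{off}, because $\ell_j(-y')=-2\rho$. For the other two, note that $y'+z'=2x$, so $\ell_k(y')=2\ell_k(x)-2\rho$. By \eqref{tilt} we get $|\ell_k(y')|\le2\rho-\kappa_k$, and \eqref{off} applies again. Hence $y'\in V$. Exchanging the roles of $j$ and $k$ shows that $z'=2x-y'\in V$.

It remains to show that $u\mapsto y+h_u$ is bi-Lipschitz. Let $u,u'\in U$ and $d=h_u-h_{u'}$. Lemma \ref{move} shows that $\|v\|\le2$ for all $v\in Z_n$ with $|v|_\infty\le4\rho$, and so $\|d\|\le|d|_\infty/(2\rho)$. We have $d(a_j)=d(a_k)=0$ because $g$ vanishes on $Z_n$. The maps $t\mapsto|t|-\rho2^{-m-r}$ are $1$-Lipschitz, so for $i\in\{j,k\}$,
$$|d(b_i(m,r))|\le\rho2^{-m}|\psi_m(d)|\le\tfrac14|d|_\infty.$$
The remaining coordinates of $d$ are those of $u-u'$. Therefore $|d|_\infty=|u-u'|_\infty$, which is the desired conclusion.
\end{proof}

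\begin{proof}[Proof of Theorem \ref{main}]
Let $\tn{\cdot}$ be the norm of Lemma \ref{ball}, so that the points of $V$ are extreme. By Proposition \ref{midpoint}, each non-zero $x\in B\setminus V$ is the midpoint of two points of $V$. In particular $V$ is non-empty. For $w\in V$ we have $w=\frac12(w+w)$ and $0=\frac12(w+(-w))$. This proves item (1) of Theorem A, and shows that $E(X)=V$.

By Proposition \ref{midpoint}, $E(X)$ contains a bi-Lipschitz copy of $Ba(c_0)$. I. Aharoni \cite{Ah} proved that every separable metric space admits a bi-Lipschitz embedding into $c_0$, and a bounded one can then be scaled into $Ba(c_0)$.

Finally, let $x\in E(X)$, and let $D(x)$ be the set of norm one functionals taking the value $1$ at $x$. Choose a weak$^*$ dense sequence $(f_i)$ in $D(x)$ and put $f=\sum_i2^{-i}f_i$. Let $w\in B$ with $w\ne x$. Since $x$ is a vertex of the polytope $B\cap\sspan\{x,w\}$, the Hahn--Banach theorem gives an element of $D(x)$ whose value at $w$ is less than $1$. Hence $f_i(w)<1$ for some $i$, and $f(w)<1=f(x)$. So $f$ exposes $x$.
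\end{proof}

\begin{corollary}\label{embed}
Every separable polyhedral Banach space $Y$ is isometric to a $1$-complemented subspace of a separable polyhedral Banach space satisfying items $(1)$ and $(2)$ of Theorem A.
\end{corollary}

\begin{proof}
The norm of $X=Y\oplus_\infty c_0$ is polyhedral. With respect to the unit vectors of $c_0$ it is flat with $\eta=1/2$: given $x\neq0$, take $n$ with $|Q_nx|_\infty\le\|x\|/2$. The norm given by Theorem \ref{main} agrees with the original one on $P_0X=Y$, and $\tn{P_0x}=\|P_0x\|\le\|x\|\le\tn{x}$.
\end{proof}

\section{Uniform $\lambda$-property for $(V)$-polyhedral spaces}
\label{section-lambda}

We first explain why Theorem A has no $(V)$-polyhedral version. That the extreme points are isolated in this case was observed by De Bernardi \cite{DeB2}.

\begin{remark}\label{isolated}
If $X$ is $(V)$-polyhedral, then $E(X)$ is countable and its convex hull is not $Ba(X)$.
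\end{remark}

\begin{proof}
Let $x\in E(X)$, and choose $\gamma>0$ such that each $f\in E(X^*)$ satisfies $f(x)=1$ or $f(x)\le1-\gamma$. If $y\in Ba(X)$ and $0<\|y-x\|\le\gamma/2$, then $f(2y-x)\le1$ in both cases. So $2y-x\in Ba(X)$ and $y$ is not extreme. Thus $E(X)$ is discrete, and it is countable because $X$ is separable. By Baire's theorem it does not span $X$.
\end{proof}

For the uniform $\lambda$-property, countably many extreme points are enough. We obtain them by replacing facets of the ball with pyramids, a device that goes back to \cite{Lin,DeB1,DeB2}. Our pyramids are nearly flat in the far coordinates, and we choose their apexes so that each lies on a prescribed face.

\begin{proof}[Proof of Theorem B]
Let $\nu$ be an equivalent polyhedral norm on $X$, and let $(f_n)$ be as in Theorem \ref{known}(1). Using the weights that are standard in polyhedral renorming, put
$$\mathcal{B}_0=\{\pm(1+1/n)f_n\circ P_0:n\ge1\},\qquad\|x\|=\max\Big\{\sup_{f\in\mathcal{B}_0}f(x),\ |x|_\infty\Big\}.$$
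This is an equivalent norm, and we scale the $\psi_m$ so that \eqref{normalize} holds. Given a vector $u_j$ with $\|u_j\|\le1$, define
$$v_j=u_j+(1-u_j(j))e_j,\qquad T_jx=x-x(j)v_j,$$
$$\mathcal{B}_j=\{\pm e_j^*\pm2^{-j-m}\psi_m\circ T_j:m\ge1\},$$
where the two signs are independent. Note that $v_j(j)=\|v_j\|=1$, $T_jv_j=0$ and $\|T_j\|\le2$.

We choose the vectors $u_j$ recursively. For each finite set $A\subset X^*$, including the empty set, fix a countable dense subset $C_A$ of
$$\{u\in X:\|u\|\le1\text{ and }f(u)=1\text{ for all }f\in A\}.$$
Partition $\nn$ into infinite sets $N_0,N_1,\ldots$ with $\min N_i>i$. Once $\mathcal{B}_0,\dots,\mathcal{B}_i$ are known, let $(u_j)_{j\in N_i}$ list the union of the sets $C_A$, over all finite $A\subset\mathcal{B}_0\cup\dots\cup\mathcal{B}_i$, with each element repeated infinitely often. Since $i+1\in N_0\cup\dots\cup N_i$, this determines $\mathcal{B}_{i+1}$. Put
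$$\mathcal{B}=\bigcup_{j\ge0}\mathcal{B}_j,\qquad\tn{x}=\sup_{f\in\mathcal{B}}f(x).$$
Then $\|x\|\le\tn{x}\le2\|x\|$. If $\tn{v_j}\le1$, then $v_j$ is an extreme point of the new ball. Indeed, the functionals $e_j^*\pm2^{-j-m}\psi_m\circ T_j$ all take the value $1$ at $v_j$, and they separate points.

Let $\tn{x}\le1$ and $A=\{f\in\mathcal{B}:f(x)=1\}$. We claim that there is a $\gamma>0$ with
\begin{equation}\label{V gap}
f(x)\le1-\gamma\quad\text{for all }f\in\mathcal{B}\setminus A,
\end{equation}
and that $A$ is finite unless $x=\pm v_j$ for some $j$. Since $\sup_{f\in\mathcal{B}_j}f(x)\le|x(j)|+2^{-j}\to0$, it suffices to consider one set $\mathcal{B}_j$ at a time. For $j=0$, note that $\nu(P_0x)=|f_n(P_0x)|$ for some $n$, and so
$$\limsup_n(1+1/n)|f_n(P_0x)|\le\nu(P_0x)<1.$$
For $j\ge1$ and $T_jx\neq0$, the values at $x$ of the functionals in $\mathcal{B}_j$ tend to $\pm x(j)$ as $m\to\infty$, and $|x(j)|<\sup_{f\in\mathcal{B}_j}f(x)\le1$. For $j\ge1$ and $T_jx=0$, these values are $\pm x(j)$, and $|x(j)|=1$ only if $x=\pm v_j$. This proves the claim.

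By Milman's converse to the Krein--Milman theorem, the extreme points of the new dual ball lie in the weak$^*$ closure of $\mathcal{B}$. By \eqref{V gap}, none of them takes a value in $(1-\gamma,1)$ at $x$. Hence $\tn{\cdot}$ is $(V)$-polyhedral.

We now estimate $\lambda(x)$. We may assume that $x$ is not extreme, so that $A$ is finite. Fix $0<\lambda<1/2$ and let $t=\lambda/(1-\lambda)<1$. Choose $u\in C_A$ with $\|u-x\|\le\gamma/4$. There are infinitely many $j$ with $u_j=u$. For these $j$ put $w_j=x+t(x-v_j)$, so that
$$x=\lambda v_j+(1-\lambda)w_j,\qquad v_j-x=(u-x)+(1-u(j))e_j.$$
It suffices to show that, when $j$ is large, $f(v_j)\le1$ and $f(w_j)\le1$ for all $f\in\mathcal{B}$. There are three cases.

First let $f\in A$. Each of these finitely many functionals vanishes on some $Z_n$, and $f(u)=f(x)=1$. So $f(v_j)=f(w_j)=1$ for large $j$.

Next let $f\notin A\cup\mathcal{B}_j$. Since $P_0e_j=0$ and $T_ie_j=e_j$ for $i\ne j$, we have $|f(e_j)|\le\sup_m2^{-m}|\psi_m(e_j)|$, which tends to $0$ as $j\to\infty$. For large $j$, independently of $f$,
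$$|f(v_j-x)|\le2\|u-x\|+2|f(e_j)|\le\gamma,$$
and \eqref{V gap} gives both inequalities.

Finally let $f\in\mathcal{B}_j$. Then $|f(v_j)|=1$. Since $\|w_j\|\le3$,
$$|f(w_j)|\le|w_j(j)|+3\cdot2^{-j}\le t+2|x(j)|+3\cdot2^{-j},$$
which is less than $1$ for large $j$.

Thus for a suitable $j$ both $v_j$ and $w_j$ lie in the new ball, and $v_j$ is extreme. As $\lambda<1/2$ was arbitrary, $\lambda(x)\ge1/2$.
\end{proof}

Two questions are left open by our methods. We do not know whether the extreme points in Theorem A can be made strongly exposed. Also, both proofs use a countable separating family of functionals, and we do not know whether every non-separable polyhedral space has an equivalent polyhedral norm with the uniform $\lambda$-property.

\begin{thebibliography}{99}

\bibitem{Ah}
I.~Aharoni.
\newblock Every separable metric space is {L}ipschitz equivalent to a subset of $c_0^+$.
\newblock {\em Israel J. Math.}, 19:284--291, 1974.

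\bibitem{ABC}
L.~Antunes, K.~Beanland, and H.~V. Chu.
\newblock On the geometry of higher order {S}chreier spaces.
\newblock arXiv:1903.03492, 2019.

\bibitem{AL}
R.~M. Aron and R.~H. Lohman.
\newblock A geometric function determined by extreme points of the unit ball of a normed space.
\newblock {\em Pacific J. Math.}, 127(2):209--231, 1987.

\bibitem{ALS}
R.~M. Aron, R.~H. Lohman, and A.~Su\'arez.
\newblock Rotundity, the {C}.{S}.{R}.{P}., and the $\lambda$-property in {B}anach spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 111(1):151--155, 1991.

\bibitem{BC}
K.~Beanland and H.~V. Chu.
\newblock The {S}chreier space does not have the uniform $\lambda$-property.
\newblock arXiv:1904.10384, 2019.

\bibitem{BTN}
A.~Ben-Tal and A.~Nemirovski.
\newblock On polyhedral approximations of the second-order cone.
\newblock {\em Math. Oper. Res.}, 26(2):193--205, 2001.

\bibitem{DeB1}
C.~A. De~Bernardi.
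\newblock Extreme points in polyhedral {B}anach spaces.
\newblock {\em Israel J. Math.}, 220(2):547--557, 2017.

\bibitem{DeB2}
C.~A. De~Bernardi.
\newblock Unit balls of polyhedral {B}anach spaces with many extreme points.
\newblock arXiv:2303.10023, 2023.

\bibitem{DDRS}
C.~A. De~Bernardi, H.~del R\'{\i}o, T.~Russo, and J.~Somaglia.
\newblock Polyhedral normed spaces: the structural theorem and locally finite tilings.
\newblock arXiv:2609.29279, 2026.

\bibitem{DFH}
R.~Deville, V.~Fonf, and P.~H\'ajek.
\newblock Analytic and polyhedral approximation of convex bodies in separable polyhedral {B}anach spaces.
\newblock {\em Israel J. Math.}, 105:139--154, 1998.

\bibitem{DP}
R.~Durier and P.~L. Papini.
\newblock Polyhedral norms in an infinite dimensional space.
\newblock {\em Rocky Mountain J. Math.}, 23(3):863--875, 1993.

\bibitem{Fonf1}
V.~P. Fonf.
\newblock Polyhedral {B}anach spaces.
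\newblock {\em Mat. Zametki}, 30(4):627--634, 1981.

\bibitem{Fonf2}
V.~P. Fonf.
\newblock On the boundary of a polyhedral {B}anach space.
\newblock {\em Extracta Math.}, 15(1):145--154, 2000.

\bibitem{FV}
V.~P. Fonf and L.~Vesel\'y.
\newblock Infinite-dimensional polyhedrality.
\newblock {\em Canad. J. Math.}, 56(3):472--494, 2004.

\bibitem{KP}
V.~Kaibel and K.~Pashkovich.
\newblock Constructing extended formulations from reflection relations.
\newblock arXiv:1011.3597, 2010.

\bibitem{Klee}
V.~Klee.
\newblock Polyhedral sections of convex bodies.
\newblock {\em Acta Math.}, 103:243--267, 1960.

\bibitem{Lin}
J.~Lindenstrauss.
\newblock Notes on {K}lee's paper ``{P}olyhedral sections of convex bodies''.
\newblock {\em Israel J. Math.}, 4:235--242, 1966.

\bibitem{ST}
T.~J. Shura and D.~Trautman.
\newblock The $\lambda$-property in {S}chreier's space $S$ and the {L}orentz space $d(a,1)$.
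\newblock {\em Glasgow Math. J.}, 32(3):277--284, 1990.

\bibitem{Sob}
A.~Sobczyk.
\newblock Projection of the space $(m)$ on its subspace $(c_0)$.
\newblock {\em Bull. Amer. Math. Soc.}, 47:938--947, 1941.

\end{thebibliography}
\end{document}
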